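\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stationary mean field games of several populations\\ with local couplings of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The stationary mean field game system
\[
\left\{\begin{array}{l}
-\nu_i\Delta u_i+H_i(x,\nabla u_i,m)+\lambda_i=0,\\[1mm]
-\nu_i\Delta m_i-\nabla\cdot\big(m_iD_pH_i(x,\nabla u_i,m)\big)=0,\qquad \int m_i=1,
\end{array}\right.
\qquad i=1,\dots,N,\qquad(\star)
\]
is studied on the $d$-dimensional torus. The Hamiltonians depend on the local values of all densities $m=(m_1,\dots,m_N)$, the model case being $H_i=\frac1\gamma|p|^\gamma-f_i(x,m)$ with $\gamma>1$.

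For several populations with neither a monotone nor a potential structure, the available existence results restrict the growth of the couplings $f_i$. We show that continuity and a lower bound suffice: for all $d$, $N$ and $\gamma$, ($\star$) has a generalized solution, and congestion effects may be included. If $\gamma=2$ and there is no congestion, this solution satisfies the Hamilton--Jacobi equations with equality and is a Nash equilibrium. For $H_i=\frac12|p|^2-f_i(x,m)$ with locally Lipschitz $f_i$ we obtain classical solutions in every dimension, also in bounded domains with reflecting boundary.

The proof rests on an estimate showing that the region of high density has small capacity compared with the total cost. A player can therefore avoid this region cheaply, whatever the couplings are inside it.
\end{abstract}

\section{Introduction}

{\bf Mean field games with several populations.}\quad
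Let $\T=\R^d/\mathbb Z^d$ with $d\ge1$, let $N\ge1$, and let $\nu_1,\dots,\nu_N>0$. We look for functions $u_i,m_i$ on $\T$ and numbers $\lambda_i$, $i=1,\dots,N$, such that
\begin{equation}\label{0}
\left\{\begin{array}{l}
-\nu_i\Delta u_i+H_i(x,\nabla u_i,m)+\lambda_i=0,\\[1mm]
-\nu_i\Delta m_i+\nabla\cdot(m_ib_i)=0,\qquad b_i=-D_pH_i(x,\nabla u_i,m),\\[1mm]
m_i\ge0,\qquad \int m_i=1.
\end{array}\right.
\end{equation}
Here $m=(m_1,\dots,m_N)$, integrals without a domain are taken over $\T$, and
\begin{equation}\label{H}
H_i(x,p,m)=\max_{q\in\R^d}\big\{-p\cdot q-L_i(x,q,m)\big\}.
\end{equation}
Such systems belong to the theory of mean field games founded in \cite{LL} and \cite{HMC}. A player of the $i$-th population steers a diffusion $dX=q\,dt+\sqrt{2\nu_i}\,dB$ and minimizes the long-time average of $L_i(X,q,m(X))$. In equilibrium, $b_i$ is the optimal drift, $m_i$ its invariant density, and $\lambda_i$ the optimal cost (see \cite{Fel} for a derivation).

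Several populations occur in models of pedestrian crowds (\cite{LW}) and of residential segregation (\cite{ABC}). In these applications a player often reacts mainly to the {\em other} populations. A typical example is
\begin{equation}\label{ex}
N=2,\qquad H_1=\tfrac1\gamma|p|^\gamma-g_1(x,m_2),\qquad H_2=\tfrac1\gamma|p|^\gamma-g_2(x,m_1),
\end{equation}
with nonnegative $g_i$ increasing in the density. In general (\ref{ex}) is not monotone in the sense of \cite{LL}, and it is not the optimality system of a variational problem.

\medskip\noindent
{\bf Structure vs.~growth.}\quad
For one population, couplings of fast growth can be handled by monotonicity (\cite{FG}) or by minimization (\cite{MS}). Stationary problems with congestion are treated in \cite{GM}, \cite{EG} and \cite{FG}, and fully nonlinear nonseparable problems in \cite{SS}. Couplings that are unbounded from below can destroy solvability (\cite{Cir16}).

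For several populations, the basic existence results are those of Cirant \cite{Cir15} and of Bardi and Feleqi \cite{BF}. When the Hamiltonians are superlinear, they cover regularizing nonlocal couplings, and local ones that are bounded or subject to growth conditions. The paper \cite{BF} also treats bounded controls, for which the densities are bounded a priori. M\'esz\'aros and Silva \cite{MS} consider $\frac{\gamma}{\gamma-1}>d$, under hypotheses which provide a uniform bound for best replies. Cirant and Verzini \cite{CV} analyze bifurcation and segregation in (\ref{ex}) for $\gamma=2$ and $g_i$ comparable to linear functions. More recent work concerns ground states of variational two-population games (\cite{KWZ}) and the stability of given stationary equilibria (\cite{GKM}). To our knowledge it has remained open whether (\ref{ex}) is solvable for all continuous $g_i\ge0$, even when $\gamma=2$.

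\medskip\noindent
{\bf The difficulty: bounding the cost without integrating the coupling.}\quad
The usual estimate compares the optimal strategy with the zero control. For one population with coupling $f\ge0$ it bounds $\int mf(m)$ by $\int f(m)$, and this closes for every $f$. In (\ref{ex}) with $\gamma=2$, $g_1=m_2^a$ and $g_2=m_1^a$ it gives only $\lambda_1\le\int m_2^a$ and $\lambda_2\le\int m_1^a$. The equations control the products $m_1m_2^a$ and $m_2m_1^a$, which say nothing about these integrals when the populations are segregated. The Gagliardo--Nirenberg inequality bounds them by $C(1+\lambda_1+\lambda_2)^{d(a-1)/2}$, which is useful only for $1\le a<1+\frac2d$. For general couplings there is no evident reason for $g_1(\cdot,m_2)$ to be integrable at all.

\medskip\noindent
{\bf Main results.}\quad
We write $|m|:=\max_jm_j$ and assume that
\begin{equation}\label{L1}
L_i\in C^0\big(\T\times\R^d\times[0,\infty)^N\big)\quad\text{is strictly convex in } q.
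\end{equation}
We further assume that with some $c_0\in(0,1]$, $C_0\ge1$ and an {\em arbitrary} continuous nondecreasing $F:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{L2}
c_0(1+m_i)^\alpha|q|^r-C_0\le L_i(x,q,m)\le C_0(1+|m|)^\beta|q|^r+F(|m|),
\end{equation}
where
\begin{equation}\label{L3}
r>1,\qquad 0\le\alpha\le r-1,\qquad \alpha\le\beta<\alpha+1.
\end{equation}
Throughout, $\gamma:=\frac r{r-1}$. With $\alpha=\beta=0$, these hypotheses cover $H_i=\frac1\gamma|p|^\gamma-f_i(x,m)$ for all continuous $f_i$ that are bounded from below. For the same $f_i$ they also cover the congestion Hamiltonians
\[
H_i=\frac{|p|^\gamma}{\gamma\,(1+\sum_ja_{ij}m_j)^\kappa}-f_i(x,m),\qquad a_{ii}>0,\quad a_{ij}\ge0,\quad 0\le\kappa<\gamma,
\]
with $\alpha=(r-1)\min\{\kappa,1\}$ and $\beta=(r-1)\kappa$.

\begin{theo}\label{th1}
Let $d\ge1$ and $N\ge1$, and assume (\ref{L1})--(\ref{L3}). Then (\ref{0}) has a generalized solution $(u,m,\lambda)$ in the sense of Definition \ref{def3}. It satisfies $|\lambda_i|\le C(1+F(K_1))$, where $C$ and $K_1$ do not depend on $F$. If $r>d$, then $m$ is bounded.
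\end{theo}

In Definition \ref{def3} the Fokker--Planck equations hold in distributions. The Hamilton--Jacobi equations are imposed as inequalities, complemented by one integral inequality for each population. For Hamiltonians of quadratic growth without congestion, all these inequalities are in fact equalities. To state this, we call $(\mu,q)$ a {\em strategy} for the $i$-th population if $\mu\ge0$, $\int\mu=1$, $\mu|q|^2\in L^1(\T)$, and $\nu_i\Delta\mu=\nabla\cdot(\mu q)$ in distributions.

\begin{theo}\label{th2}
Let $r=2$ and $L_i=L_i^0(x,q,m)+f_i(x,m)$, where $f_i\ge0$ is continuous and $L_i^0$ satisfies (\ref{L1}) and
\begin{equation}\label{L0}
c_0|q|^2-C_0\le L_i^0(x,q,m)\le C_0(1+|q|^2).
\end{equation}
Then every generalized solution of (\ref{0}) has the following properties: $\sqrt{m_i}\in W^{1,2}(\T)$, $m_i>0$ a.e., equality holds in (\ref{HJ}) for all test functions, and
\begin{equation}\label{nash}
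\lambda_i=\int m_iL_i(x,b_i,m)\le\int\mu L_i(x,q,m)
\end{equation}
for every strategy $(\mu,q)$ for the $i$-th population.
\end{theo}

For the purely quadratic Hamiltonian, no generalized concept is needed.

\begin{theo}\label{th3}
Let $d\ge 1$, and let $\Omega$ be either $\T$ or a bounded domain in $\R^d$ with smooth boundary. Let $H_i=\frac12|p|^2-f_i(x,m)$, where $f_i$ is locally Lipschitz and bounded from below on $\bar\Omega\times[0,\infty)^N$. Then (\ref{0}), posed in $\Omega$ with $\partial_nu_i=\partial_nm_i=0$ on $\partial\Omega$, has a classical solution with $u_i,m_i\in C^2(\bar\Omega)$ and $m_i>0$ in $\bar\Omega$.
\end{theo}

We make no claim about uniqueness or about games with a finite time horizon. Outside the setting of Theorems \ref{th2} and \ref{th3}, we do not prove equality in (\ref{HJ}) for nonsmooth solutions.

\medskip\noindent
{\bf Main steps of the proof.}\quad
Let $E$ be the total kinetic cost of all populations in a regularized game, so that $E\le C(1+\sum_i\lambda_i)$. For each large $K$ we construct a function $\chi$ which vanishes wherever some density exceeds $K$ and which satisfies
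\begin{equation}\label{key}
|\{\chi<1\}|\le\frac CK,\qquad\int|\nabla\chi|^r\le\frac{CE}{K^{1+\alpha}}
\end{equation}
(Lemma \ref{lem_chi}). It is built from maximal functions of the densities, whose gradients are estimated by a Calder\'on--Zygmund decomposition (Lemma \ref{lem_cap}).

A player who is distributed according to a power of $\chi$ never meets a density above $K$, and pays at most $C(F(K)+K^{\beta-\alpha-1}E)$. The equilibrium strategy cannot be more expensive. For one fixed large $K$ this bounds $E$ (Lemma \ref{lem_E}).

With $E$ bounded, (\ref{key}) shows that the couplings are bounded outside sets of arbitrarily small capacity. This yields convergence a.e.~of the gradients of the value functions (Lemma \ref{lem_conv}) and the Hamilton--Jacobi inequalities (Lemma \ref{lem_HJ}). When $r=2$, a duality argument shows that the defects in these inequalities vanish where $m_i>0$, and a logarithmic estimate shows that they vanish everywhere (Section \ref{sect_nash}).

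\section{Generalized solutions}

By (\ref{L1}) and (\ref{L2}), the maximum in (\ref{H}) is attained at exactly one point, namely $-D_pH_i(x,p,m)$, and this point depends continuously on $(x,p,m)$. Moreover, for each $K>0$ there are $c(K)>0$ and $C>0$ such that
\begin{equation}\label{Hb}
c(K)|p|^\gamma-F(|m|)\le H_i(x,p,m)\le C(1+|p|^\gamma)\qquad\text{whenever } |m|\le K.
\end{equation}
Since $F(|m|)$ need not be integrable, we use test functions which vanish where $m$ is large. We require that there be enough of them to approximate the constant $1$.

\begin{defi}\label{def1}
For $m\in L^1(\T;[0,\infty)^N)$, let $\A(m)$ be the set of all nonnegative $\xi\in W^{1,r}(\T)\cap L^\infty(\T)$ which vanish a.e.~on $\{|m|>K\}$ for some $K=K_\xi$. We call $m$ {\em admissible} if $\int m_i=1$ for all $i$, and if there are $\chi_k\in\A(m)$ with $\chi_k\le1$ and $\chi_k\to1$ in $W^{1,r}(\T)$ and a.e.~as $k\to\infty$.
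\end{defi}

The next notion is a localized version of the generalized gradient of \cite{BBG}.

\begin{defi}\label{def2}
Let $m$ be admissible and let $u:\T\to\R$ be measurable. A measurable vector field $U$ is the {\em $m$-gradient} of $u$ if for all $\xi\in\A(m)$ we have $\xi^r|U|^\gamma\in L^1(\T)$ and
\begin{equation}\label{chain}
\nabla\big(\xi^rh(u)\big)=\xi^rh'(u)U+h(u)\nabla\xi^r\qquad\text{in distributions}
\end{equation}
for every $h\in C^1(\R)$ with $h$ and $h'$ bounded.
\end{defi}

Taking $\xi=\chi_k$ and $h=\arctan$ shows that $U$ is unique. It is the usual gradient if $u\in C^1(\T)$, and we denote it by $\nabla u$.

\begin{defi}\label{def3}
A triple $(u,m,\lambda)$ is a {\em generalized solution} of (\ref{0}) if $m$ is admissible, each $u_i$ has an $m$-gradient, and the following holds for $i=1,\dots,N$ with $b_i:=-D_pH_i(x,\nabla u_i,m)$:
\begin{gather}
\nu_i\int\nabla u_i\cdot\nabla\xi^r+\int\big(H_i(x,\nabla u_i,m)+\lambda_i\big)\xi^r\le0\qquad\text{for all }\xi\in\A(m),\label{HJ}\\
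m_i|b_i|^r\in L^1(\T)\quad\text{and}\quad\nu_i\Delta m_i=\nabla\cdot(m_ib_i)\quad\text{in distributions},\label{FP}\\
\int m_iL_i(x,b_i,m)\le\lambda_i.\label{cost}
\end{gather}
\end{defi}

\noindent{\bf Remark.}\quad
i) The integrals in (\ref{HJ}) are finite by (\ref{Hb}), because $\xi^{r-1}\nabla u_i\in L^\gamma(\T)$.\\
ii) A Hamilton--Jacobi inequality complemented by an integral relation is the usual weak formulation for degenerate mean field games (\cite{CGPT}). In chemotaxis, Winkler \cite{Win} combined a one-sided renormalized inequality with a one-sided bound on the total mass. The following consistency check uses the argument of \cite[Lemma 2.1]{Win}, with (\ref{cost}) in place of the mass bound.

\begin{lem}\label{lem_cons}
Let $(u,m,\lambda)$ be a generalized solution with $u_i\in C^2(\T)$, $m_i\in C^1(\T)$ and $m_i>0$ for all $i$. Then the Hamilton--Jacobi equations in (\ref{0}) hold pointwise.
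\end{lem}
\begin{proof}
As $m$ is bounded, every positive $C^1$ function is of the form $\xi^r$ with $\xi\in\A(m)$. By (\ref{HJ}), the continuous function $g:=-\nu_i\Delta u_i+H_i(x,\nabla u_i,m)+\lambda_i$ is therefore nonpositive. Testing (\ref{FP}) with $u_i$ and using (\ref{cost}) gives
\[
\int gm_i=\int m_i\big(b_i\cdot\nabla u_i+H_i(x,\nabla u_i,m)\big)+\lambda_i=\lambda_i-\int m_iL_i(x,b_i,m)\ge0.
\]
Hence $g\equiv0$.
\end{proof}

\section{Solutions of regularized games}

Let $s:=r+d$ and $s':=\frac s{s-1}$. For $\eps\in(0,1)$ we put
\[
L_{i\eps}(x,q,m):=L_i(x,q,T_\eps m)+\eps|q|^s,\qquad T_\eps m:=\big(\min\{m_j,1/\eps\}\big)_{j=1,\dots,N},
\]
and we define $H_{i\eps}$ from $L_{i\eps}$ as in (\ref{H}). Then $H_{i\eps}$ and $D_pH_{i\eps}$ are continuous, $D_pH_{i\eps}$ is bounded for bounded $p$, and
\begin{equation}\label{Heps}
-F(1/\eps)\le H_{i\eps}(x,p,m)\le C(\eps)(1+|p|^{s'}).
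\end{equation}
Until the end of Lemma \ref{lem_E}, a constant $C$ without arguments depends only on $d$, $N$, the $\nu_i$, $r$, $\alpha$, $\beta$, $c_0$ and $C_0$. Afterwards it may also depend on $F$. It never depends on $\eps$ or $K$.

\begin{lem}\label{lem_reg}
For each $\eps\in(0,1)$, the system (\ref{0}) with $H_{i\eps}$ in place of $H_i$ has a solution $(u_\eps,m_\eps,\lambda_\eps)$ such that $u_{i\eps}\in W^{2,\sigma}(\T)$ and $0<m_{i\eps}\in W^{1,\sigma}(\T)$ for all $\sigma<\infty$. With $b_{i\eps}:=-D_pH_{i\eps}(x,\nabla u_{i\eps},m_\eps)$, it satisfies
\begin{equation}\label{id}
\lambda_{i\eps}=\int m_{i\eps}L_{i\eps}(x,b_{i\eps},m_\eps).
\end{equation}
\end{lem}
\begin{proof}
For $\tau\in[0,1]$ and $(u,m)\in C^1(\T)^N\times C^0(\T)^N$, put
\[
h_i:=H_{i\eps}(x,\nabla u_i,m_+),\qquad b_i:=-D_pH_{i\eps}(x,\nabla u_i,m_+),
\]
the positive part being taken componentwise. Let $\tilde u_i$ be the solution of $\nu_i\Delta\tilde u_i=\tau(h_i-\int h_i)$ with zero mean. Let $\tilde m_i$ be the invariant density from Lemma \ref{lemA2} for the drift $\tau b_i$. By elliptic regularity and Lemma \ref{lemA2}, the map $(\tau,u,m)\mapsto(\tilde u,\tilde m)$ is continuous and compact, and it is constant for $\tau=0$. By the Leray--Schauder theorem (\cite[Theorem 11.6]{GT}), it suffices to bound its fixed points uniformly in $\tau$.

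At a fixed point we have $-\nu_i\Delta u_i+\tau h_i+\lambda_i=0$ with $\lambda_i:=-\tau\int h_i$. We test this equation with $m_i$, and the equation for $m_i$ with $u_i$, to obtain
\[
\lambda_i=-\tau\int m_i(b_i\cdot\nabla u_i+h_i)=\tau\int m_iL_{i\eps}(x,b_i,m)\ge-C_0.
\]
For $\tau=1$ this contains (\ref{id}). It also gives $\tau\int h_i\le C_0$, so that $\|\Delta u_i\|_{L^1}\le C(\eps)$ by (\ref{Heps}). Since $s>d$, Lemma \ref{lemA1} provides $\sigma>s'$ with $\nabla G\in L^\sigma(\T)$, where $G$ is the Green function. By H\"older's inequality and (\ref{Heps}),
\[
\|\nabla u_i\|_{L^\infty}\le\|\nabla G\|_{L^\sigma}\|\Delta u_i\|_{L^1}^{1-1/\sigma}\|\Delta u_i\|_{L^\infty}^{1/\sigma}\le C(\eps)\big(1+\|\nabla u_i\|_{L^\infty}^{s'/\sigma}\big).
\]
This bounds $u_i$ in $C^1(\T)$. Hence $b_i$ is bounded, and so is $m_i$ by Lemma \ref{lemA2}.
\end{proof}

Adding constants, we may assume that
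\begin{equation}\label{median}
|\{u_{i\eps}>0\}|\le\tfrac12\qquad\text{and}\qquad|\{u_{i\eps}<0\}|\le\tfrac12.
\end{equation}
We denote the total kinetic cost by
\[
E_\eps:=\sum_{i=1}^N\int m_{i\eps}\Big\{\big(1+\min\{m_{i\eps},1/\eps\}\big)^\alpha|b_{i\eps}|^r+\eps|b_{i\eps}|^s\Big\}.
\]
It is finite, and (\ref{id}) and (\ref{L2}) imply that
\begin{equation}\label{low}
\lambda_{i\eps}\ge-C_0\qquad\text{and}\qquad c_0E_\eps\le NC_0+\sum_{i=1}^N\lambda_{i\eps}.
\end{equation}

\section{Capacity of the region of high density}

The next lemma concerns a single Fokker--Planck equation. We write $P_t$ for the heat semigroup on $\T$, $M$ for the Hardy--Littlewood maximal operator, and $\mu^*:=\sup_{t>0}P_t\mu$. The gradient of $\mu^*$ is bounded by a maximal function as in \cite{Kin}. The remaining tools, the Calder\'on--Zygmund decomposition and the Marcinkiewicz integral, can be found in \cite{St}.

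\begin{lem}\label{lem_cap}
Let $\nu>0$, $\sigma\in(1,\infty)$ and $a\in[0,\sigma-1]$. There is $C=C(d,\nu,\sigma,a)$ with the following property. If $b\in L^\infty(\T;\R^d)$ and $\mu$ is the invariant density from Lemma \ref{lemA2}, then $\mu\le\mu^*\in W^{1,\sigma}(\T)$, and for all $K\ge1$ we have $|\{\mu^*>K\}|\le C/K$ and
\begin{equation}\label{cap}
\int_{\{\mu^*\le K\}}|\nabla\mu^*|^\sigma\le CK^{\sigma-1-a}\int\big(1+\min\{\mu,K\}\big)^a\mu|b|^\sigma.
\end{equation}
\end{lem}
\begin{proof}
The inequality $\mu\le\mu^*$ is clear, and the bound on the measure follows from Lemma \ref{lemA3}. Put $w:=\mu b$. Then $\nu\nabla\mu=Rw$ with $R:=\nabla\Delta^{-1}\nabla\cdot$. The operator $R_*w:=\sup_{t>0}|P_tRw|$ is bounded on $L^\sigma$ by Lemma \ref{lemA3}. The function $\mu^*$ is the increasing limit of maxima of finitely many functions $P_t\mu$, and the gradients of these maxima are bounded pointwise by $\nu^{-1}R_*w$. Hence $\mu^*\in W^{1,\sigma}(\T)$ and
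\begin{equation}\label{c1}
|\nabla\mu^*|\le\nu^{-1}R_*w\qquad\text{a.e.}
\end{equation}

For a dyadic cube $Q\subset\T$, let $x_Q$ be its center and $\ell_Q$ its side length, and let $(\cdot)_Q$ denote the average over $Q$. By the Gaussian lower bound for the heat kernel, there is $B=B(d)\ge1$ such that
\[
P_{\ell_Q^2}\mu(x)\ge B^{-1}\mu_Q\qquad\text{if } |x-x_Q|\le2\sqrt d\,\ell_Q .
\]
Let $\mathcal Q$ be the family of maximal dyadic cubes with $\mu_Q>BK$, and let $Z$ be their union. The torus itself is not selected, because $\int\mu=1$. Therefore
\begin{equation}\label{c2}
\mu_Q\le2^dBK\quad\text{for } Q\in\mathcal Q,\qquad\qquad\mu\le BK\quad\text{a.e.~outside } Z.
\end{equation}
By the choice of $B$, every $x$ with $\mu^*(x)\le K$ satisfies $|x-x_Q|>2\sqrt d\,\ell_Q$ for all $Q\in\mathcal Q$.

Write $w=g+\sum_{Q\in\mathcal Q}(w-w_Q)1_Q$, so that $g=w$ outside $Z$ and $g=w_Q$ on $Q$, and put $a_Q:=(|w|)_Q$. Each term of the sum has mean zero. The kernel estimate in Lemma \ref{lemA3} thus gives
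\[
R_*w\le R_*g+CI\quad\text{on }\{\mu^*\le K\},\qquad I(x):=\sum_{Q\in\mathcal Q}\frac{a_Q\,\ell_Q^{d+1}}{(\ell_Q+|x-x_Q|)^{d+1}}.
\]
For $\psi\ge0$ we have
\[
\int I\psi\le C\sum_{Q\in\mathcal Q}a_Q|Q|\inf_QM\psi\le C\int\Big(\sum_{Q\in\mathcal Q}a_Q1_Q\Big)M\psi .
\]
By duality, $\|I\|_{L^\sigma}^\sigma\le C\sum_Qa_Q^\sigma|Q|$. Consequently,
\begin{equation}\label{c3}
\int_{\{\mu^*\le K\}}(R_*w)^\sigma\le C\int_{\T\setminus Z}|w|^\sigma+C\sum_{Q\in\mathcal Q}a_Q^\sigma|Q|.
\end{equation}

Let $e$ be the integrand on the right of (\ref{cap}), and let $\omega:=\mu(1+\min\{\mu,K\})^{-a/(\sigma-1)}$. Then $|w|^\sigma=e\,\omega^{\sigma-1}$. Since $a\le\sigma-1$, distinguishing the cases $\mu\le K$ and $\mu>K$ shows that
\[
\omega\le K^{-a/(\sigma-1)}(K+\mu).
\]
By (\ref{c2}) we get $|w|^\sigma\le CK^{\sigma-1-a}e$ outside $Z$. For $Q\in\mathcal Q$, H\"older's inequality and (\ref{c2}) give
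\[
a_Q^\sigma\le e_Q\,(\omega_Q)^{\sigma-1}\le CK^{\sigma-1-a}e_Q .
\]
Inserting these bounds in (\ref{c3}) and using (\ref{c1}) proves (\ref{cap}).
\end{proof}

We now combine the level sets of all populations. Let $\theta(y):=\min\{1,(2-2y)_+\}$, so that $\theta=1$ on $[0,\frac12]$ and $\theta=0$ on $[1,\infty)$. For $2\le K\le1/\eps$ we define
\[
\chi_{\eps K}:=\prod_{j=1}^N\theta\Big(\frac{m_{j\eps}^*}K\Big),\qquad
\rho_{\eps K}:=K^\beta|\nabla\chi_{\eps K}|^r+\eps|\nabla\chi_{\eps K}|^s.
\]
We also put $\eta:=1+\alpha-\beta$, which lies in $(0,1]$ by (\ref{L3}).

\begin{lem}\label{lem_chi}
The function $\chi_{\eps K}\in W^{1,s}(\T)$ takes values in $[0,1]$ and vanishes on $\{|m_\eps|>K\}$. Moreover,
\begin{equation}\label{chi}
|\{\chi_{\eps K}<1\}|\le\frac CK,\qquad\int|\nabla\chi_{\eps K}|^r\le\frac{CE_\eps}{K^{1+\alpha}},\qquad\int\rho_{\eps K}\le\frac{CE_\eps}{K^\eta}.
\end{equation}
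\end{lem}
\begin{proof}
The first statements and the bound on the measure follow directly from Lemma \ref{lem_cap}. Next,
\[
|\nabla\chi_{\eps K}|\le\frac2K\sum_j|\nabla m_{j\eps}^*|\,1_{\{m_{j\eps}^*\le K\}}.
\]
Since $K\le1/\eps$, (\ref{cap}) with $(\sigma,a)=(r,\alpha)$ gives the second bound in (\ref{chi}). With $(\sigma,a)=(s,0)$ it gives $\eps\int|\nabla\chi_{\eps K}|^s\le CE_\eps/K$. Together these yield the third bound.
\end{proof}

\section{Estimates for $\lambda_\eps$ and $\nabla u_\eps$}

We abbreviate
\[
W_{i\eps}:=H_{i\eps}(x,\nabla u_{i\eps},m_\eps)+F(|m_\eps|).
\]
Given $\varphi>0$ and $z\ge0$, we choose $q$ of length $z/\varphi$ and opposite to $\nabla u_{i\eps}$ in the definition of $H_{i\eps}$. By (\ref{L2}), this yields the pointwise inequality
\begin{equation}\label{fen}
z|\nabla u_{i\eps}|\le\varphi W_{i\eps}+C_0(1+|m_\eps|)^\beta\varphi^{1-r}z^r+\eps\varphi^{1-s}z^s.
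\end{equation}
In particular $W_{i\eps}\ge0$. Let $\delta\in(0,1)$. On $\{\chi_{\eps K}>0\}$, where $|m_\eps|\le K$, we take $\varphi=\delta\chi_{\eps K}^s$ and $z=\nu_i|\nabla\chi_{\eps K}^s|$. Since $s>r$, we obtain
\begin{equation}\label{fen2}
\nu_i|\nabla u_{i\eps}|\,|\nabla\chi_{\eps K}^s|\le\delta\chi_{\eps K}^sW_{i\eps}+C(\delta)\rho_{\eps K}\qquad\text{a.e.~in }\T,
\end{equation}
with $C(\delta)$ independent of $F$. This leads to the main a priori estimate.

\begin{lem}\label{lem_E}
There is $K_1\ge2$, independent of $F$, such that for all $\eps\le1/K_1$,
\begin{equation}\label{E}
E_\eps+\sum_{i=1}^N|\lambda_{i\eps}|\le C\big(1+F(K_1)\big).
\end{equation}
Moreover, for each $K\ge K_1$ there is $C(K)$ such that for all $\eps\le1/K$,
\begin{equation}\label{loc}
\int\chi_{\eps K}^s\big(|\nabla u_{i\eps}|+|\Delta u_{i\eps}|\big)+\int|\nabla u_{i\eps}|\,|\nabla\chi_{\eps K}^s|\le C(K).
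\end{equation}
\end{lem}
\begin{proof}
Write $\chi=\chi_{\eps K}$. Testing the $i$-th Hamilton--Jacobi equation with $\chi^s$ gives
\[
\nu_i\int\nabla u_{i\eps}\cdot\nabla\chi^s+\int\chi^sW_{i\eps}+\lambda_{i\eps}\int\chi^s=\int\chi^sF(|m_\eps|)\le F(K).
\]
By (\ref{fen2}) with $\delta=\frac12$ and (\ref{chi}),
\begin{equation}\label{e1}
\frac12\int\chi^sW_{i\eps}+\lambda_{i\eps}\int\chi^s\le F(K)+CK^{-\eta}E_\eps.
\end{equation}
By (\ref{chi}) there is $K_0\ge2$ such that $\int\chi^s\ge\frac12$ whenever $K_0\le K\le 1/\eps$. For such $K$, we get $\lambda_{i\eps}\le2F(K)+CK^{-\eta}E_\eps$. Summing over $i$ and using (\ref{low}), we find
\[
E_\eps\le C\big(1+F(K)\big)+C_1K^{-\eta}E_\eps,
\]
with $C_1$ independent of $F$, $K$ and $\eps$. We fix $K_1\ge K_0$ with $C_1K_1^{-\eta}\le\frac12$ and obtain (\ref{E}).

Now (\ref{e1}) gives $\int\chi^sW_{i\eps}\le C(K)$. On $\{\chi>0\}$ we have $|\nabla u_{i\eps}|\le W_{i\eps}+C(K)$, by (\ref{fen}) with $\varphi=z=1$. The equation gives $\nu_i|\Delta u_{i\eps}|\le W_{i\eps}+F(K)+|\lambda_{i\eps}|$ on the same set. Together with (\ref{fen2}), this proves (\ref{loc}).
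\end{proof}

These bounds hold only where $\chi_{\eps K}>0$. The exceptional sets are, however, too small to separate the torus, so that the normalization (\ref{median}) controls $u_{i\eps}$ on most of $\T$.

\begin{lem}\label{lem_tight}
For each $i$ we have $\lim_{k\to\infty}\limsup_{\eps\to0}|\{|u_{i\eps}|>k\}|=0$.
\end{lem}
\begin{proof}
Let $K\ge K_1$ and $\eps\le1/K$. By (\ref{median}), the function $v:=\chi_{\eps K}^s\min\{(u_{i\eps})_+,k\}$ vanishes on a set of measure at least $\frac12$. Poincar\'e's inequality, (\ref{loc}), (\ref{chi}) and (\ref{E}) give
\[
\|v\|_{L^1}\le C\|\nabla v\|_{L^1}\le C(K)+CkK^{-1/r}.
\]
Since $v=k$ on $\{u_{i\eps}>k\}\cap\{\chi_{\eps K}=1\}$, it follows that
\[
|\{u_{i\eps}>k\}|\le\frac CK+\frac{C(K)}k+CK^{-1/r}.
\]
The same bound holds for $-u_{i\eps}$. We let $\eps\to0$, $k\to\infty$ and $K\to\infty$, in this order.
\end{proof}

\section{Extraction of a limit. Solution properties of $m$}

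From now on $K\ge K_1$ is an integer.

\begin{lem}\label{lem_conv}
There are a sequence $\eps=\eps_j\searrow0$, numbers $\lambda_i$, and measurable, a.e.~finite $m_i$, $u_i$, $U_i$ and $\chi_K$ such that $\lambda_{i\eps}\to\lambda_i$ and, for all $i$ and $K$,
\begin{gather}
m_{i\eps}\to m_i,\qquad\chi_{\eps K}\to\chi_K\qquad\text{in } L^1(\T)\text{ and a.e.},\label{k1}\\
u_{i\eps}\to u_i,\qquad\nabla u_{i\eps}\to U_i\qquad\text{a.e.},\label{k2}\\
\chi_{\eps K}^s\nabla u_{i\eps}\to\chi_K^sU_i\qquad\text{in } L^1(\T).\label{k3}
\end{gather}
Moreover, $\chi_K\in\A(m)$, $\chi_K\le 1$, and $\chi_K\to1$ in $W^{1,r}(\T)$ as $K\to\infty$. In particular, $m$ is admissible.
\end{lem}
\begin{proof}
We have $m_{i\eps}=1+\nu_i^{-1}\Delta^{-1}\nabla\cdot(m_{i\eps}b_{i\eps})$, and $\int m_{i\eps}|b_{i\eps}|\le E_\eps^{1/r}\le C$. By Lemma \ref{lemA1}, $(m_{i\eps})$ is relatively compact in $L^1(\T)$.

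For fixed $K$, the functions $\chi_{\eps K}$ are bounded in $W^{1,r}(\T)$ by (\ref{chi}), and the functions $\chi_{\eps K}^s\arctan u_{i\eps}$ are bounded in $W^{1,1}(\T)$ by (\ref{loc}). The fields $X:=\chi_{\eps K}^s\nabla u_{i\eps}$ satisfy
\[
\nabla\cdot X=\chi_{\eps K}^s\Delta u_{i\eps}+\nabla\chi_{\eps K}^s\cdot\nabla u_{i\eps},\qquad
|\partial_jX_k-\partial_kX_j|\le2|\nabla\chi_{\eps K}^s|\,|\nabla u_{i\eps}|.
\]
By (\ref{loc}) and Lemma \ref{lemA1}, they too are relatively compact in $L^1(\T)$.

A diagonal argument gives a sequence along which $\lambda_{i\eps}$ converges and all these families converge in $L^1(\T)$ and a.e. Since $|\{\chi_{\eps K}<1\}|\le C/K$ for every $K$, both $\arctan u_{i\eps}$ and $\nabla u_{i\eps}$ are Cauchy sequences in measure. After a further extraction they converge a.e., and by Lemma \ref{lem_tight} the limit of $u_{i\eps}$ is finite a.e. This proves (\ref{k1})--(\ref{k3}).

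By (\ref{k1}), $\chi_K$ vanishes a.e.~on $\{|m|>K\}$. Finally, (\ref{chi}), (\ref{E}) and weak lower semicontinuity give $\|1-\chi_K\|_{L^1}+\|\nabla\chi_K\|_{L^r}^r\le C/K$.
\end{proof}

All limits $\eps\to0$ below are taken along this sequence. The Fokker--Planck equations and the cost inequalities now follow quickly.

\begin{lem}\label{lem_FP}
Let $b_i:=-D_pH_i(x,U_i,m)$. Then
\begin{equation}\label{k4}
b_{i\eps}\to b_i,\qquad W_{i\eps}\to W_i:=H_i(x,U_i,m)+F(|m|)\qquad\text{a.e.},
\end{equation}
and (\ref{FP}) and (\ref{cost}) hold.
\end{lem}
\begin{proof}
Fix a point $x$ at which $m_\eps$ and $\nabla u_{i\eps}$ converge. The vector $b_{i\eps}(x)$ maximizes $q\mapsto-q\cdot\nabla u_{i\eps}(x)-L_{i\eps}(x,q,m_\eps(x))$. Comparison with $q=0$ and (\ref{L2}) show that it stays bounded. Each of its limit points maximizes $q\mapsto-q\cdot U_i(x)-L_i(x,q,m(x))$, and thus equals $b_i(x)$. This proves (\ref{k4}).

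For measurable $A\subset\T$ we have
\[
\int_Am_{i\eps}|b_{i\eps}|\le E_\eps^{1/r}\Big(\int_Am_{i\eps}\Big)^{1/\gamma}.
\]
By (\ref{k1}) and Vitali's theorem, $m_{i\eps}b_{i\eps}\to m_ib_i$ in $L^1(\T)$, which gives the equation in (\ref{FP}). Fatou's lemma, applied to $m_{i\eps}(L_{i\eps}(x,b_{i\eps},m_\eps)+C_0)\ge0$, turns (\ref{id}) into (\ref{cost}). By (\ref{L2}) it follows that $m_i|b_i|^r\in L^1(\T)$.
\end{proof}

\section{Solution properties of $u$. Proof of Theorem \ref{th1}}

A function $\xi\in\A(m)$ need not vanish where $m_\eps$ is large. We therefore multiply it by a power of $\chi_{\eps K}$. By (\ref{chi}), the resulting error disappears as $K\to\infty$.

\begin{lem}\label{lem_HJ}
For each $i$, the field $U_i$ is the $m$-gradient of $u_i$, and (\ref{HJ}) holds.
\end{lem}
\begin{proof}
Let $\xi\in\A(m)$. We choose smooth positive functions $\xi_\eps\le\|\xi\|_{L^\infty}+1$ such that $\xi_\eps\to\xi$ in $W^{1,r}(\T)$ and $(\xi_\eps,\nabla\xi_\eps)\to(\xi,\nabla\xi)$ a.e. By letting this approximation proceed slowly enough, we can also ensure that
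\begin{equation}\label{slow}
\eps\int\xi_\eps^{r-s}|\nabla\xi_\eps|^s\to0.
\end{equation}
Fix $\delta\in(0,\frac12]$ and $K$, and test the $i$-th Hamilton--Jacobi equation with $\xi_\eps^r\chi_{\eps K}^s$. We estimate the term containing $\nabla\chi_{\eps K}^s$ by (\ref{fen2}), (\ref{chi}) and (\ref{E}). This gives
\begin{equation}\label{h1}
\begin{split}
&\int\chi_{\eps K}^s\Big\{(1-\delta)\xi_\eps^rW_{i\eps}+\nu_i\nabla u_{i\eps}\cdot\nabla\xi_\eps^r\Big\}\\
&\qquad+\int\chi_{\eps K}^s\xi_\eps^r\big(\lambda_{i\eps}-F(|m_\eps|)\big)\le C(\delta,\xi)K^{-\eta},
\end{split}
\end{equation}
where $C(\delta,\xi)$ does not depend on $\eps$ or $K$.

By (\ref{fen}) with $\varphi=(1-\delta)\xi_\eps^r$ and $z=\nu_i|\nabla\xi_\eps^r|$, the first integrand in (\ref{h1}) is bounded from below by
\[
-C(K)\big(|\nabla\xi_\eps|^r+\eps\,\xi_\eps^{r-s}|\nabla\xi_\eps|^s\big).
\]
This function converges in $L^1(\T)$ by (\ref{slow}), so Fatou's lemma applies. The second integrand is bounded uniformly in $\eps$. Using (\ref{k1}), (\ref{k2}) and (\ref{k4}), we obtain $\int\chi_K^s\Psi\le C(\delta,\xi)K^{-\eta}$, where
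\[
\Psi:=(1-\delta)\xi^rW_i+\nu_iU_i\cdot\nabla\xi^r+\xi^r\big(\lambda_i-F(|m|)\big).
\]
The function $\Psi$ vanishes a.e.~on $\{|m|>K_\xi\}$. On the complement, (\ref{Hb}) gives $W_i\ge c(K_\xi)|U_i|^\gamma$. Hence Young's inequality shows that
\[
\Psi\ge\tfrac14\xi^rW_i-C(\xi)\big(1+|\nabla\xi|^r\big)\qquad\text{a.e.~in }\T.
\]
We apply Fatou's lemma again, along a sequence $K\to\infty$ for which $\chi_K\to1$ a.e., and find $\int\Psi\le0$. In particular, $\xi^rW_i$ and $\xi^r|U_i|^\gamma$ are integrable. Letting $\delta\to0$ yields (\ref{HJ}) with $U_i$ in place of $\nabla u_i$.

To prove (\ref{chain}), we start from
\[
\nabla\big(\chi_{\eps K}^s\xi^rh(u_{i\eps})\big)=\chi_{\eps K}^s\big\{\xi^rh'(u_{i\eps})\nabla u_{i\eps}+h(u_{i\eps})\nabla\xi^r\big\}+\xi^rh(u_{i\eps})\nabla\chi_{\eps K}^s.
\]
The last term has $L^1$ norm at most $C(\xi,h)K^{-1/r}$. The other terms converge in distributions as $\eps\to0$, by (\ref{k1})--(\ref{k3}). As $\xi^rU_i\in L^1(\T)$, we may then let $K\to\infty$.
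\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemmas \ref{lem_conv}, \ref{lem_FP} and \ref{lem_HJ}, the triple $(u,m,\lambda)$ is a generalized solution. The bound for $\lambda_i$ comes from (\ref{E}). If $r>d$, then $\chi_K\to1$ uniformly. Thus $\chi_K>0$ in $\T$ for some $K$, which means that $|m|\le K$ a.e.
\end{proof}

\section{The Nash property. Proof of Theorem \ref{th2}}\label{sect_nash}

In this section the hypotheses of Theorem \ref{th2} are in force, $(u,m,\lambda)$ is any generalized solution, and $(\chi_k)$ is as in Definition \ref{def1}. We fix $i$ and write $\nu$, $u$, $\lambda$, $b$, $f$ and $L$ for the quantities with index $i$. We also put $H:=H_i(x,\nabla u,m)$. From (\ref{L0}) we obtain $c>0$ and $C>0$ such that
\begin{equation}\label{q}
c|\nabla u|^2-C\le H+f\le C(1+|\nabla u|^2),\qquad|b|\le C(1+|\nabla u|).
\end{equation}
The defect in (\ref{HJ}) is
\[
D(\xi):=-\nu\int\nabla u\cdot\nabla\xi^2-\int(H+\lambda)\xi^2\ge0,\qquad\xi\in\A(m).
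\]
Note that it depends linearly on $\xi^2$.

We first need to test the Fokker--Planck equation of a strategy with nonsmooth functions. The first assertion of the next lemma is due to Bogachev and R\"ockner \cite{BR}.

\begin{lem}\label{lem_J}
Let $(\mu,q)$ be a strategy. Then $z:=\sqrt\mu\in W^{1,2}(\T)$. The flux $J:=\mu q-\nu\nabla\mu$ satisfies $|J|^2\le C\mu Y$, where $Y:=\mu|q|^2+|\nabla z|^2\in L^1(\T)$. Moreover, there are numbers $\omega(n)$ tending to $0$ as $n\to\infty$ such that
\begin{equation}\label{J}
\Big|\int\theta\Big(\frac\mu n\Big)J\cdot\nabla v\Big|\le\omega(n)\|v\|_{L^\infty}\qquad\text{for all } v\in W^{1,2}(\T)\cap L^\infty(\T).
\end{equation}
\end{lem}
\begin{proof}
For $t\in(0,1]$ let $\mu_t:=P_t\mu>0$ and $w_t:=P_t(\mu q)$. Then $\nu\Delta\mu_t=\nabla\cdot w_t$, and $|w_t|^2\le\mu_tP_t(\mu|q|^2)$ by the Cauchy--Schwarz inequality. Testing with $\ln\mu_t$ gives
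\[
\nu^2\int\frac{|\nabla\mu_t|^2}{\mu_t}\le\int\mu|q|^2 .
\]
Hence $z\in W^{1,2}(\T)$, and the bound for $J$ follows from $\nabla\mu=2z\nabla z$.

The smooth field $J_t:=P_tJ$ is divergence free, and $|J_t|^2+|\nabla\mu_t|^2\le C\mu_tP_tY$. Therefore
\[
\Big|\int\theta\Big(\frac{\mu_t}n\Big)J_t\cdot\nabla v\Big|=\frac1n\Big|\int v\,\theta'\Big(\frac{\mu_t}n\Big)J_t\cdot\nabla\mu_t\Big|\le C\|v\|_{L^\infty}\int_{\{\mu_t\ge n/2\}}P_tY.
\]
The set $\{\mu_t\ge n/2\}$ has measure at most $2/n$, and the functions $P_tY$ are uniformly integrable. So the right side is at most $\omega(n)\|v\|_{L^\infty}$, with $\omega(n)\to0$ independent of $t$. For fixed $n$, the fields $\theta(\mu_t/n)J_t$ are bounded in $L^2$ and converge in measure to $\theta(\mu/n)J$ as $t\to0$. They thus converge weakly in $L^2$, and (\ref{J}) follows.
\end{proof}

The following lemma compares any strategy with the equilibrium and at the same time bounds the defect.

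\begin{lem}\label{lem_dual}
Let $(\mu,q)$ be a strategy, and let $\xi\in\A(m)$ satisfy $2\xi^2\le\mu$. Then
\begin{equation}\label{dual}
\lambda+D(\xi)\le\int\mu L(x,q,m).
\end{equation}
\end{lem}
\begin{proof}
We may assume that the right side is finite, so that $\mu f\in L^1(\T)$. Let $z_n:=\min\{z,n\}$. Then $z_n\chi_k\in\A(m)$. From $D(z_n\chi_k)\ge0$, (\ref{q}) and Young's inequality we get
\[
\int z_n^2\chi_k^2|\nabla u|^2\le C\int|\nabla z|^2+Cn^2\int|\nabla\chi_k|^2+C\int\mu(1+|\lambda|+f).
\]
Letting $k\to\infty$ and then $n\to\infty$ shows that $z\nabla u\in L^2(\T)$. By dominated convergence, and because $\nabla\chi_k\to0$ in $L^2$,
\[
\lim_{n\to\infty}\lim_{k\to\infty}D(z_n\chi_k)=D_\infty:=-\nu\int\nabla u\cdot\nabla\mu-\int(H+\lambda)\mu.
\]
For large $n$ we have $2\xi^2\le z_n^2$. The map $(y_1,y_2)\mapsto(y_1^2-y_2^2)^{1/2}$ is Lipschitz on the cone $\{0\le\sqrt2\,y_2\le y_1\}$. Hence $\zeta:=(z_n^2-\xi^2)^{1/2}$ belongs to $W^{1,2}(\T)\cap L^\infty(\T)$, and
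\[
D(z_n\chi_k)=D(\xi\chi_k)+D(\zeta\chi_k)\ge D(\xi\chi_k).
\]
Since $D(\xi\chi_k)\to D(\xi)$ as $k\to\infty$, we conclude that $D(\xi)\le D_\infty$.

Next we apply (\ref{J}) to $v:=\chi_k^2h(u)$, with $h$ as in Definition \ref{def2}. This function lies in $W^{1,2}(\T)\cap L^\infty(\T)$ by (\ref{chain}). We have $J\cdot\nabla u\in L^1(\T)$ and $\theta(\mu/n)J\in L^2(\T)$. Letting $k\to\infty$ and then $n\to\infty$ therefore gives $\int h'(u)J\cdot\nabla u=0$. With $h(y)=a\tanh(y/a)$ and $a\to\infty$ we obtain $\int J\cdot\nabla u=0$, that is, $\nu\int\nabla u\cdot\nabla\mu=\int\mu q\cdot\nabla u$. By (\ref{H}),
\[
D_\infty+\lambda=\int\mu(-q\cdot\nabla u-H)\le\int\mu L(x,q,m),
\]
which proves (\ref{dual}).
\end{proof}

It remains to exclude a defect near $\{m_i=0\}$. For this we use a localized form of the logarithmic testing procedure in \cite[Lemma 4.1]{Win}.

\begin{lem}\label{lem_log}
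For each $\xi\in\A(m)$ there is $C(\xi)$ such that
\begin{equation}\label{log}
\int\xi^2|\nabla\ln(m_i+\delta)|^2\le C(\xi)\qquad\text{for all }\delta\in(0,1).
\end{equation}
\end{lem}
\begin{proof}
By (\ref{FP}), the pair $(m_i,b)$ is a strategy. Thus $\sqrt{m_i}\in W^{1,2}(\T)$, so that $g:=\nabla\ln(m_i+\delta)\in L^2(\T)$ and $v:=\xi^2/(m_i+\delta)\in W^{1,2}(\T)\cap L^\infty(\T)$. As $\nabla v=0$ a.e.~on $\{m_i>K_\xi\}$, letting $n\to\infty$ in (\ref{J}) gives
\[
\int\Big(\frac{m_i}{m_i+\delta}\,b-\nu g\Big)\cdot\big(2\xi\nabla\xi-\xi^2g\big)=0.
\]
By Young's inequality, $\int\xi^2|g|^2\le C\int(\xi^2|b|^2+|\nabla\xi|^2)$. The right side is finite by (\ref{q}) and Definition \ref{def2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Lemma \ref{lem_J} gives $\sqrt{m_i}\in W^{1,2}(\T)$. Lemma \ref{lem_dual} with $\xi=0$, combined with (\ref{cost}), gives (\ref{nash}). Applying Lemma \ref{lem_dual} to $(m_i,b)$ and using the homogeneity of $D$, we also see that
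\begin{equation}\label{D0}
D(\xi)=0\qquad\text{if }\xi\in\A(m)\text{ and }\xi^2\le C'm_i\text{ for some } C'>0.
\end{equation}
For $\delta\in(0,1)$ put
\[
y_\delta:=\min\Big\{1,\frac{\ln(1+m_i/\delta)}{\ln(1/\delta)}\Big\}\in W^{1,2}(\T).
\]
As $\delta\to0$ we have $y_\delta\to1_{\{m_i>0\}}$ pointwise. By (\ref{log}), $\xi\nabla y_\delta\to0$ in $L^2(\T)$ for each $\xi\in\A(m)$. Taking $\xi=\chi_k$, we find
\[
\nabla\big(\chi_k^21_{\{m_i>0\}}\big)=1_{\{m_i>0\}}\nabla\chi_k^2 .
\]
Letting $k\to\infty$ shows that $1_{\{m_i>0\}}$ is constant. Since $\int m_i=1$, it follows that $m_i>0$ a.e.

Finally, let $\xi\in\A(m)$ be arbitrary. Then $\xi y_\delta\in\A(m)$ and $(\xi y_\delta)^2\le C(\delta,\xi)m_i$, so $D(\xi y_\delta)=0$ by (\ref{D0}). Since $\xi\nabla u\in L^2(\T)$, $y_\delta\to1$ a.e.~and $\xi\nabla y_\delta\to0$ in $L^2(\T)$, we have $D(\xi y_\delta)\to D(\xi)$. Hence $D(\xi)=0$.
\end{proof}

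\section{Classical solutions. Proof of Theorem \ref{th3}}

For the purely quadratic Hamiltonian we use the Hopf--Cole transformation, as in \cite{LL} and \cite{CV}. The cutoff function can then be built from the densities themselves. This makes maximal functions unnecessary, so that boundaries cause no difficulty.

\begin{proof}[Proof of Theorem \ref{th3}]
Adding a constant to $f_i$ and $\lambda_i$, we may assume that $f_i\ge0$. Let $F(K)$ be the maximum of all $f_i$ over $\bar\Omega\times[0,K]^N$. It suffices to find positive $\phi_i\in C^2(\bar\Omega)$ such that
\begin{equation}\label{hc}
-2\nu_i^2\Delta\phi_i+f_i(x,\phi_1^2,\dots,\phi_N^2)\phi_i=\lambda_i\phi_i,\qquad\partial_n\phi_i|_{\partial\Omega}=0,\qquad\int_\Omega\phi_i^2=1.
\end{equation}
Indeed, $m_i:=\phi_i^2$ and $u_i:=-2\nu_i\ln\phi_i$ then solve the problem.

First replace $f_i$ by $f_i^k:=\min\{f_i,k\}$. To $\phi\in C^0(\bar\Omega)^N$ we assign the positive, $L^2$-normalized principal Neumann eigenfunctions of the operators $-2\nu_i^2\Delta+f_i^k(x,\phi_1^2,\dots,\phi_N^2)$. The potentials and the eigenvalues lie in $[0,k]$, so the range of this map is bounded in $W^{2,\sigma}(\Omega)^N$ for every $\sigma<\infty$. The map is continuous because principal eigenvalues are simple. Schauder's fixed point theorem thus yields a solution of the truncated version of (\ref{hc}) in which each $\lambda_i$ is a principal eigenvalue. By Schauder estimates, $\phi_i\in C^2(\bar\Omega)$.

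Let $\Lambda:=\sum_i\lambda_i$. Testing with $\phi_i$ gives $2\nu_i^2\int_\Omega|\nabla\phi_i|^2\le\Lambda$. The function $\chi:=\prod_j\theta(\phi_j/\sqrt K)$ vanishes wherever some $\phi_j^2$ exceeds $K$, and
\[
|\{\chi<1\}|\le\frac{4N}K,\qquad\int_\Omega|\nabla\chi|^2\le\frac{C\Lambda}K.
\]
For $K\ge8N/|\Omega|$ we have $\int_\Omega\chi^2\ge\frac12|\Omega|$. The Rayleigh quotient of $\chi$ then shows that $\lambda_i\le F(K)+C\Lambda/K$. Summing over $i$ and fixing a large $K=K_2$, we get $\Lambda\le2NF(K_2)$ for all $k$.

Since $f_i^k\ge0$, we have $-2\nu_i^2\Delta\phi_i\le\Lambda\phi_i$. The parabolic comparison principle gives $\phi_i\le e^{\Lambda/(2\nu_i^2)}e^{\Delta}\phi_i$, where $e^{\Delta}$ is the Neumann heat semigroup at time $1$. This operator maps $L^2(\Omega)$ boundedly into $L^\infty(\Omega)$. Hence $\phi_i^2\le K_3$ with $K_3$ independent of $k$. For $k\ge F(K_3)$ the truncation is inactive, and (\ref{hc}) holds.
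\end{proof}

\section{Appendix}

We collect here the linear facts used above. Let $G$ be the Green function of $\T$, so that $\Delta^{-1}g=G*g$ for $g$ with zero mean.

\begin{lem}\label{lemA1}
We have $\nabla G\in L^\sigma(\T)$ for $1\le\sigma<\frac d{d-1}$ (for all finite $\sigma$ if $d=1$), and $g\mapsto\nabla G*g$ is compact on $L^1(\T)$. A family of fields $X\in W^{1,1}(\T;\R^d)$ for which $X$, $\nabla\cdot X$ and all $\partial_jX_k-\partial_kX_j$ are bounded in $L^1(\T)$ is relatively compact in $L^1$.
\end{lem}
\begin{proof}
The integrability follows from $|\nabla G(z)|\le C|z|^{1-d}$. Convolution with a smooth kernel is compact on $L^1(\T)$, and $\nabla G$ is an $L^1$ limit of smooth kernels. The last claim follows from the identity
\[
X_k-\int X_k=\partial_kG*(\nabla\cdot X)+\sum_j\partial_jG*(\partial_jX_k-\partial_kX_j).\qedhere
\]
\end{proof}

The next statement is classical; see \cite[Chapter II]{Ben} and \cite[Chapter 1]{BKRS}.

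\begin{lem}\label{lemA2}
Let $\nu>0$ and $b\in L^\infty(\T;\R^d)$. There is exactly one $\mu\in W^{1,2}(\T)$ with $\int\mu=1$ and $\nu\Delta\mu=\nabla\cdot(\mu b)$. It is continuous and positive. For each $\sigma<\infty$, its norm in $W^{1,\sigma}(\T)$ is bounded in terms of $d$, $\nu$, $\sigma$ and $\|b\|_{L^\infty}$.
\end{lem}

By uniqueness and compact embedding, $\mu\in C^0(\T)$ depends continuously on $b\in L^\infty(\T;\R^d)$.

\begin{lem}\label{lemA3}
The operator $g\mapsto\sup_{t>0}|P_tg|$ is of weak type $(1,1)$. Both this operator and $R=\nabla\Delta^{-1}\nabla\cdot$ are bounded on $L^\sigma(\T)$ for $1<\sigma<\infty$. Moreover, $P_tRw=k_t*w$ with smooth kernels $k_t$ that satisfy
\[
|\nabla k_t(z)|\le C(d)\,|z|^{-d-1}\qquad\text{for all } t>0,
\]
where $|z|$ is the distance from $z$ to $0$ in $\T$.
\end{lem}
\begin{proof}
We have $|P_tg|\le CMg$. The mapping properties are therefore the Hardy--Littlewood and Calder\'on--Zygmund theorems (\cite{St}) in their periodic form. If $\Gamma_\tau$ is the heat kernel of $\T$, then $k_t=-\int_t^\infty D^2\Gamma_\tau\,d\tau$. For $z\in[-\frac12,\frac12]^d$ this gives
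\[
|\nabla k_t(z)|\le C\sum_{l\in\mathbb Z^d}\int_0^\infty\tau^{-\frac{d+3}2}e^{-\frac{|z+l|^2}{8\tau}}\,d\tau=C\sum_{l\in\mathbb Z^d}|z+l|^{-d-1}\le C|z|^{-d-1}.\qedhere
\]
\end{proof}

\end{document}
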